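# The complete fourth order ground state energy of a dilute gas of spin $s$ fermions with unequal populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state energy of a dilute gas of spin $s$ fermions is known to third order in the gas parameter for arbitrary densities of the spin projections, but to fourth order only for equal densities. We derive the complete fourth order correction for arbitrary densities and arbitrary spin. The part proportional to the fourth power of the $s$-wave scattering length is reduced to explicit integrals, which are shown to converge. The effective range term is obtained in closed form, and so is an $s$-wave/$p$-wave interference term which vanishes for equal densities. The three-body coupling is expressed through the three-body scattering hypervolume, so the result contains only parameters of scattering in vacuum. We also find the logarithmic term of the fifth order and discuss the transition to the ordered phase.

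## 1. Introduction

A sufficiently strong spin-independent repulsion is expected to drive a gas of fermions into a state in which the $g_s=2s+1$ spin projections are unequally populated. At zero temperature this transition is governed by the dependence of the energy on the densities $n_\sigma=p_\sigma^3/6\pi^2$. At low density the energy can be expanded in powers of $k_{\rm F}R$, where $k_{\rm F}=(6\pi^2n/g_s)^{1/3}$, $n=\sum_\sigma n_\sigma$, and $R$ is the length scale of the interaction. The most convenient tool is the effective field theory of Hammer and Furnstahl [1]. In units $\hbar=m_f=1$ the expansion reads

$$
\frac{E_\Omega}{V}=\sum_\sigma\frac{p_\sigma^5}{20\pi^2}+\sum_{\sigma<\sigma'}\left[4\pi a_0n_\sigma n_{\sigma'}+\frac{a_0^2}{10\pi^4}J_K(p_\sigma,p_{\sigma'})\right]+\frac{E^{(3)}_\Omega}{V}+\frac{E^{(4)}_\Omega}{V}+\dots,\tag{1}
$$

where $a_0$ is the $s$-wave scattering length and $J_K$ is Kanno's function [2].

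The term $E^{(3)}_\Omega$ was computed for arbitrary densities by Chankowski, Wojtkiewicz and Augustynowicz [3] and by Pera, Casulleras and Boronat [4]. It also involves the effective range $r_0$ and the $p$-wave scattering length $a_1$. Beyond this order, unequal densities have been treated by summing selected classes of diagrams [5, 6, 7].

The complete fourth order term was obtained by Wellenhofer, Drischler and Schwenk [8], but only for equal densities. For $s>1/2$ it contains Efimov's logarithm [9] and a scheme-dependent three-body coupling, which in [8] is left to be fixed by data.

Here we obtain the fourth order term for arbitrary densities and fix that coupling. The result is

$$
\begin{aligned}
\frac{E^{(4)}_\Omega}{V}={}&(4\pi a_0)^4\,\Phi+\sum_{\sigma<\sigma'}\left[\frac{a_0^3r_0}{48\pi^4}J_r(p_\sigma,p_{\sigma'})+\frac{a_0a_1^3}{24\pi^4}J_p(p_\sigma,p_{\sigma'})\right]\\
&+e_3\left\{D+12\pi^2a_0^3r_0+192\pi w\,a_0^4\left[\ln(k_{\rm F}|a_0|)+1-\frac{7\pi}{8\sqrt3}\right]\right\},
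\end{aligned}\tag{2}
$$

with

$$
e_3=\sum_{\sigma<\sigma'<\sigma''}n_\sigma n_{\sigma'}n_{\sigma''},\qquad w=\frac{4\pi}{3}-\sqrt3 .
$$

The function $\Phi$ depends only on the Fermi momenta and is given by (15) and (18). The elementary functions $J_r$ and $J_p$ are given by (22) and (23). The constant $D$ is Tan's three-body scattering hypervolume [10]. For hard spheres $a_1=a_0$, $r_0=2a_0/3$ and $D=1761.543\,a_0^4$ [10], so that (2) has no free parameter for any spin.

Section 2 sets out the Feynman rules and the one-loop blocks. Section 3 derives $\Phi$, and Section 4 the remaining terms of (2). Section 5 discusses the transition to the ordered state, whose first order character was found in [3] to be much weakened at third order.

## 2. Feynman rules and elementary blocks

In the effective theory two fermions with different projections scatter from relative momentum $\mathbf t$ to $\mathbf u$ with the amplitude [1]

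$$
C_0+\tfrac12C_2(t^2+u^2)+C_2'\,\mathbf t\cdot\mathbf u,\qquad C_0=4\pi a_0,\quad C_2=2\pi a_0^2r_0,\quad C_2'=4\pi a_1^3 .\tag{3}
$$

These values of the couplings hold when the power divergences of two-body loops are subtracted. Three fermions with mutually different projections also have a contact interaction of strength $D_0$. By the power counting of [1], the fourth order consists of the diagrams with four $C_0$ vertices, those with one $C_0$ and one $C_2$ or $C_2'$ vertex, and the term $D_0e_3$.

We use zero temperature perturbation theory at fixed $p_\sigma$, in imaginary time, and integrate over times before momenta. We write $\int_{\mathbf k}=\int d^3\mathbf k/(2\pi)^3$. A line running from vertex $i$ to vertex $j$ carries $G_\sigma(\mathbf k,\tau_j-\tau_i)$, where

$$
G_\sigma(\mathbf k,\tau)={\rm sgn}(\xi)\,\theta(\xi\tau)\,e^{-\xi\tau},\qquad \xi=\xi_\sigma(\mathbf k)=\tfrac12(k^2-p_\sigma^2).
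$$

The line is a particle if $\xi>0$ and a hole if $\xi<0$. A connected graph with four labelled $C_0$ vertices and $l$ closed fermion loops has the prefactor $-(-1)^lC_0^4/4!$.

A tadpole shifts all energies of one projection by a constant. Every intermediate state has equally many particles and holes of each projection, so tadpoles drop out.

As at third order [3], two one-loop blocks occur. We write them in spectral form:

$$
\begin{aligned}
A_{\sigma\sigma'}(Q,\tau)&=\int_{\mathbf k}G_\sigma(\mathbf k,\tau)\,G_{\sigma'}(\mathbf Q-\mathbf k,\tau)=\int dE\,\alpha_{\sigma\sigma'}(Q,E)\,\theta(E\tau)e^{-E\tau},\\
B_{\sigma\sigma'}(q,\tau)&=-\int_{\mathbf k}G_\sigma(\mathbf k+\mathbf q,\tau)\,G_{\sigma'}(\mathbf k,-\tau)=\int dE\,\beta_{\sigma\sigma'}(q,E)\,\theta(E\tau)e^{-E\tau}.
\end{aligned}\tag{4}
$$

Take the energies of the two lines as variables, so that $\int_{\mathbf k}=(4\pi^2q)^{-1}\int d\xi\,d\xi'$. At fixed $E$ the remaining integral is the length of an interval. With $\Delta=(p_\sigma^2-p_{\sigma'}^2)/2$ and $[x]_+=\max(x,0)$ this gives

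$$
\alpha_{\sigma\sigma'}=\frac{\big[\min(|E|,Qu+\Delta)+\min(|E|,Qu-\Delta)\big]_+}{8\pi^2Q},\qquad u^2=E+\frac{p_\sigma^2+p_{\sigma'}^2}{2}-\frac{Q^2}{4},\tag{5}
$$

$$
\beta_{\sigma\sigma'}=\frac{\big|\,[p_{\sigma'}^2-z_-^2]_+-[p_\sigma^2-z_+^2]_+\big|}{8\pi^2q},\qquad z_\pm=\frac{E+\Delta}{q}\pm\frac q2 .\tag{6}
$$

It is understood that $\alpha=0$ if $u^2<0$.

The Fourier transform of $B$ is

$$
B_{\sigma\sigma'}(q,i\omega)=\frac{\lambda_{p_\sigma}(z_+)-\lambda_{p_{\sigma'}}(z_-)}{8\pi^2q}\bigg|_{E=i\omega},\qquad \lambda_p(z)=2pz+(p^2-z^2)\ln\frac{z+p}{z-p}.\tag{7}
$$

For real $z$ we take the modulus of the argument of the logarithm. The two-particle part of $A$, with its linear divergence subtracted, is

$$
A^+_{\sigma\sigma'}(Q,z)=\int_0^\infty dE\left[\frac{\alpha_{\sigma\sigma'}(Q,E)}{E-z}-\frac1{4\pi^2\sqrt E}\right],\qquad z\le0 .\tag{8}
$$

For $Q\gg k_{\rm F}$ it approaches its vacuum value $-(Q^2/4-z)^{1/2}/4\pi$.

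## 3. Fourth order corrections proportional to $C_0^4$

Every $C_0$ vertex is a crossing of two closed loops with different projections. With four vertices and no tadpoles, the loop lengths are therefore $(4,4)$, $(3,3,2)$, $(4,2,2)$ or $(2,2,2,2)$. The labelled graphs are counted as follows.

- **(4,4).** For given $\sigma<\sigma'$ each loop visits the vertices in one of six cyclic orders. In 6 cases the two orders coincide (particle-particle ladder), and in 6 they are opposite (particle-hole ladder). The other 24 are tetrahedra with an $A$ block and a $B$ block on opposite edges.
- **(3,3,2).** The three projections are different. Take $\sigma<\sigma'$ on the triangles and $\sigma''$ on the short loop. There are 12 labellings and four orientations. The triangles are parallel on their common edge in 24 graphs and antiparallel in 24. All these graphs are tetrahedra.
- **(4,2,2).** Take $\sigma$ on the long loop and an ordered pair $\sigma',\sigma''\ne\sigma$ on the short ones. The count is $3\times6$, where 6 is the number of cyclic orders of the long loop. In 6 graphs the short loops cross, which gives a tetrahedron. In 12 they form two self-energy insertions.
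- **(2,2,2,2).** This is the ring. The count is $4!/8=3$ for each sequence $\sigma_1,\dots,\sigma_4$ in which cyclic neighbours differ.

The ladders and the ring are integrals of products of blocks at a common momentum and frequency. In the particle-particle ladder we close the frequency contour around the two-hole cut $E<0$, on which $A(Q,E+i0)=\bar A-i\pi\alpha$. This gives

$$
\frac14\int_{\mathbf Q}\int\frac{d\omega}{2\pi}A_{\sigma\sigma'}^4=\int_{\mathbf Q}\int_{-\infty}^0dE\;\alpha\bar A\,(\bar A^2-\pi^2\alpha^2)\equiv W_{\sigma\sigma'},\tag{9}
$$

where, after the subtraction,

$$
\bar A=-{\rm P}\!\int_{\mathbf k}\frac{\theta(p_\sigma-k)+\theta(p_{\sigma'}-k)}{(\mathbf k-\mathbf Q/2)^2-u^2}.
$$

Equation (9) is the fourth order term of Kaiser's ladder sum [6].

All the tetrahedra can be described by one function. Label the vertices so that the blocks lie on the edges $1\to2$ and $3\to4$. By (4), each of the six oriented edges $i\to j$ carries a real energy $\varepsilon_{ij}$ and a factor $\theta(\varepsilon_{ij}\tau)e^{-\varepsilon_{ij}\tau}$, with $\tau=\tau_j-\tau_i$.

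The time integral vanishes unless the vertices can be ordered so that the edges with $\varepsilon>0$ point forward and those with $\varepsilon<0$ point backward. If such an ordering exists it is unique, and the time integral is

$$
T=\frac{(-1)^h}{\mathcal D_1\mathcal D_2\mathcal D_3}.\tag{10}
$$

Here $h$ is the number of holes among the four single lines. The denominator $\mathcal D_m$ is the sum of $|\varepsilon_{ij}|$ over the edges that join the first $m$ vertices to the others. If no ordering exists we set $T=0$.

With $\varepsilon_{12}=E$ and $\varepsilon_{34}=E'$ there are two types of integral:

$$
\begin{gathered}
X=\int_{\mathbf Q,\mathbf k,\mathbf k'}\int dE\,dE'\,\alpha_{\sigma\sigma'}(Q,E)\,\beta'(|\mathbf k-\mathbf k'|,E')\,T,\\
\varepsilon_{23}=\xi_\sigma(\mathbf k),\quad \varepsilon_{24}=\xi_{\sigma'}(\mathbf Q-\mathbf k),\quad \varepsilon_{31}=\xi_\mu(\mathbf k'),\quad \varepsilon_{41}=\xi_\nu(\mathbf Q-\mathbf k'),
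\end{gathered}\tag{11}
$$

$$
\begin{gathered}
Y=\int_{\mathbf q,\mathbf q',\mathbf k}\int dE\,dE'\,\beta(q,E)\,\beta'(q',E')\,T,\\
\varepsilon_{23}=\xi_\sigma(\mathbf k),\quad \varepsilon_{31}=\xi_\sigma(\mathbf k-\mathbf q'),\quad \varepsilon_{14}=\xi_\nu(\mathbf k-\mathbf q-\mathbf q'),\quad \varepsilon_{42}=\xi_\nu(\mathbf k-\mathbf q).
\end{gathered}\tag{12}
$$

Rotational invariance reduces both to eight dimensions. Following the projections along the loops gives four cases:

| Integral | Loops | Count | Single lines | $\beta$ | $\beta'$ |
|---|---|---|---|---|---|
| $X^{(1)}_{\sigma\sigma'}$ | (4,4) | 24 | $\mu=\sigma'$, $\nu=\sigma$ | | $\beta_{\sigma\sigma'}$ |
| $X^{(2)}_{\sigma\sigma'\sigma''}$ | (3,3,2) | 24 | $\mu=\sigma$, $\nu=\sigma'$ | | $\beta_{\sigma''\sigma''}$ |
| $Y^{(1)}_{\sigma\sigma'\sigma''}$ | (3,3,2) | 24 | $\nu=\sigma'$ | $\beta_{\sigma\sigma'}$ | $\beta_{\sigma''\sigma''}$ |
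| $Y^{(2)}_{\sigma\sigma'\sigma''}$ | (4,2,2) | 6 | $\nu=\sigma$ | $\beta_{\sigma'\sigma'}$ | $\beta_{\sigma''\sigma''}$ |

In the six orderings of $X$ in which vertex 2 immediately follows vertex 1, the energy $E$ enters a single denominator $E+\mathcal D'$. There the two-body counterterm replaces $\int_0^\infty dE\,\alpha/(E+\mathcal D')$ by $A^+(Q,-\mathcal D')$. This replacement is part of the definition of $X$.

The graphs with two insertions give $Z_\sigma=\frac12\int_{\mathbf k}\int\frac{d\omega}{2\pi}\,\Sigma^2/(\xi_\sigma-i\omega)^2$. Here $\Sigma=\Sigma^++\Sigma^-$ is the convolution of $G_\sigma$ with $\sum_{\sigma'\ne\sigma}B_{\sigma'\sigma'}$:

$$
\begin{gathered}
\Sigma^\pm(k,z)=\int_{\pm E>0}dE\,\frac{\varrho(k,E)}{E-z},\\
\varrho(k,E)=\sum_{\sigma'\ne\sigma}\int_{\mathbf k'}\theta\big(\xi'(E-\xi')\big)\,\beta_{\sigma'\sigma'}(|\mathbf k-\mathbf k'|,E-\xi'),\qquad \xi'=\xi_\sigma(\mathbf k').
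\end{gathered}\tag{13}
$$

The subtracted form of $\Sigma^+$ is $\sum_{\sigma'\ne\sigma}\int_{h<p_{\sigma'}}A^+_{\sigma\sigma'}(|\mathbf k+\mathbf h|,\,z+\xi_{\sigma'}(\mathbf h))$. We do the frequency integral by residues. With $\xi=\xi_\sigma(\mathbf k)$, and the argument $k$ suppressed, the result is

$$
\begin{aligned}
Z_\sigma={}&\int_{k<p_\sigma}\left[\Sigma^+(\xi)\,\partial_z\Sigma^+(\xi)+\int_0^\infty dE\,\frac{\varrho(E)\Sigma^-(E)}{(E-\xi)^2}\right]\\
&-\int_{k>p_\sigma}\left[\Sigma^-(\xi)\,\partial_z\Sigma^-(\xi)+\int_{-\infty}^0dE\,\frac{\varrho(E)\Sigma^+(E)}{(E-\xi)^2}\right].
\end{aligned}\tag{14}
$$

Each $B$ block brings a minus sign from its definition (4). Combining these signs with the counts and the prefactor, the sum of all graphs is $C_0^4\Phi_\Lambda$, where

$$
\begin{aligned}
\Phi_\Lambda={}&\sum_{\sigma<\sigma'}\left[-W_{\sigma\sigma'}-\frac14\int_{\mathbf q}\int\frac{d\omega}{2\pi}B_{\sigma\sigma'}^4+X^{(1)}_{\sigma\sigma'}+\sum_{\sigma''\ne\sigma,\sigma'}\left(Y^{(1)}_{\sigma\sigma'\sigma''}-X^{(2)}_{\sigma\sigma'\sigma''}\right)\right]\\
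&+\sum_\sigma\left[Z_\sigma+\frac14\sum_{\sigma',\sigma''\ne\sigma}Y^{(2)}_{\sigma\sigma'\sigma''}\right]-\frac18\sum_{\sigma_1\ne\sigma_2\ne\sigma_3\ne\sigma_4\ne\sigma_1}\int_{\mathbf q}\int\frac{d\omega}{2\pi}\prod_{i=1}^4B_{\sigma_i\sigma_i}.
\end{aligned}\tag{15}
$$

The index $\Lambda$ denotes a cutoff. In $X$ and $Y$ it restricts the momenta of the single lines attached to the latest vertex. In (14) it restricts $k$.

For equal densities the coefficients of $X$, $Y$ and $Z$ in (15), divided by $g_s(g_s-1)$, are proportional to $g_s-3$, $3g_s-5$ and $g_s-1$. These are the spin factors found in [8].

We now show that (15) has no infrared divergence.

- In (9), $\alpha$ is bounded and has bounded support. The function $\bar A$ is locally a Hilbert transform of a bounded function, so all its powers are integrable.
- The block $B(q,i\omega)$ is bounded and falls off like $(q^2+|\omega|)^{-1}$. The particle-hole ladder and the ring therefore converge.
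- In a tetrahedron, fix the ordering and restore the eight fermion lines. Choose a spanning tree with one line between each pair of consecutive vertices. The momenta of the other four lines are independent variables. Let $\eta_1\le\dots\le\eta_4$ be their values of $|\xi|$. Each intermediate state contains at least four lines, exactly one of which belongs to the tree. Hence every $\mathcal D_m\ge\eta_3$, and at least one $\mathcal D_m\ge\eta_4$. It follows that $\mathcal D_1\mathcal D_2\mathcal D_3\ge(\eta_1\eta_2\eta_3\eta_4)^{3/4}$, and the inverse of this is locally integrable.
- In (14), the denominator of $\Sigma^\pm$ exceeds $(\eta_1\eta_2)^{1/2}$ for two independent lines, so $\Sigma^\pm$ are locally bounded. Each squared denominator exceeds $(\eta_1\eta_2\eta_3)^{2/3}$ for three independent lines, so its inverse is locally integrable too.

We turn to large momenta. Hole momenta are bounded, so large momenta can flow only around circuits of particle lines. A set of $j$ independent circuits that crosses $c$ intermediate states has degree of divergence $3j-2c$.

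A single circuit diverges only for $c=1$. This is the $A$ block between consecutive vertices, which has been subtracted. Every directed cycle contains a hole. A tetrahedron therefore has at least three holes, and so at most two independent circuits of particles. Any three of its vertices carry a directed cycle, which excludes $j=2$, $c=2$. The only case left is a logarithmic divergence with $j=2$, $c=3$, in an ordering with exactly three holes.

For $X$ there are eight such orderings. In $(1234)$, $(1243)$, $(3412)$ and $(4312)$ the $A$ block depends only on hole momenta, and the other circuit converges. The divergent orderings are thus $(2341)$, $(2431)$, $(3124)$ and $(4123)$. For $Y$ they are the four cyclic rotations of $(2314)$. In (14) only the last term diverges.

Let $k\gg k_{\rm F}$ be the momentum entering the latest vertex. Up to corrections of relative order $k_{\rm F}/k$, the hole momenta can be set to zero, and the hole integrations give a product of three densities. Two expressions arise:

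$$
\begin{gathered}
\int_{\mathbf k'}\frac1{k'^2\,(k^2+k'^2+\mathbf k\cdot\mathbf k')\,k^2}=\frac{c_1}{k^3},\qquad \frac{A^+(k,-k^2/2)}{k^4}\simeq-\frac{c_2}{k^3},\\
c_1=\frac1{12},\qquad c_2=\frac{\sqrt3}{8\pi}.
\end{gathered}\tag{16}
$$

The value of $c_1$ follows from $\int_0^\infty\frac{dx}x\ln\frac{1+x+x^2}{1-x+x^2}=\frac{\pi^2}3$. The first expression occurs in $(2341)$, $(2431)$ and in $Y$. The second occurs in $(3124)$, $(4123)$ and in $Z$.

Put $\ell=\ln(\Lambda/k_{\rm F})/2\pi^2$. Reading off the projections of the three holes in each ordering, we find the divergent parts

$$
\begin{aligned}
X^{(1)}&\simeq(c_1-c_2)\,n_\sigma n_{\sigma'}(n_\sigma+n_{\sigma'})\,\ell, & X^{(2)}&\simeq2(c_1-c_2)\,n_\sigma n_{\sigma'}n_{\sigma''}\,\ell,\\
Y^{(1,2)}&\simeq-4c_1\,n_\sigma n_{\sigma'}n_{\sigma''}\,\ell, & Z_\sigma&\simeq c_2\,n_\sigma(n-n_\sigma)^2\,\ell .
\end{aligned}\tag{17}
$$

Each is the integral of a multiple of $k^{-3}$ over $k_{\rm F}<k<\Lambda$. Subtracting that multiple under the $k$ integral leaves a convergent integral.

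We now use $\sum_\sigma n_\sigma(n-n_\sigma)^2=\sum_{\sigma\ne\sigma'}n_\sigma^2n_{\sigma'}+6e_3$. In (15) the coefficient of $\ell\sum_{\sigma\ne\sigma'}n_\sigma^2n_{\sigma'}$ is $(c_1-c_2)-c_1+c_2=0$. This cancellation is necessary, because the Pauli principle forbids a counterterm of that form. The coefficient of $\ell e_3$ is $-24c_1+12c_2=-3w/2\pi$. Hence the limit

$$
\Phi=\lim_{\Lambda\to\infty}\left[\Phi_\Lambda+\frac{3w}{4\pi^3}\,e_3\ln\frac\Lambda{k_{\rm F}}\right]\tag{18}
$$

exists. It equals (15) with the subtractions (17) made term by term.

A different regulator would only change the two quantities $c_1\ell$ and $c_2\ell$. The change cancels in the same way in the terms $n_\sigma^2n_{\sigma'}$, and in the term $e_3$ it is absorbed in $D_0$.

## 4. Contribution of the interaction terms proportional to $C_2$, $C_2'$ and $D_0$

Consider the second order diagram with one $C_0$ vertex and one derivative vertex. Let $\mathbf k_1$ and $\mathbf k_2$ be the holes with projections $\sigma$ and $\sigma'$, and $\mathbf k_3$ and $\mathbf k_4$ the corresponding particles. With $\theta_i$ the occupation of $\mathbf k_i$, the contribution of the pair is

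$$
-2C_0\int_{\mathbf k_1,\mathbf k_2,\mathbf k_3}\theta_1\theta_2(1-\theta_3)(1-\theta_4)\,\frac{\frac12C_2(t^2+u^2)+C_2'\,\mathbf t\cdot\mathbf u}{u^2-t^2}.
$$

We expand the Pauli factors and take principal values. The term $\theta_1\theta_2$ is a pure power divergence and is subtracted. The term $\theta_1\theta_2\theta_3\theta_4$ vanishes by antisymmetry under $\mathbf t\leftrightarrow\mathbf u$.

In the term $\theta_1\theta_2\theta_3$ put $\mathbf v=\mathbf k_1-\mathbf k_3$ and $\mathbf v'=\mathbf k_2-\mathbf k_3$. Then

$$
u^2-t^2=\mathbf v\cdot\mathbf v',\qquad t^2+u^2=\tfrac12(v^2+v'^2),\qquad \mathbf t\cdot\mathbf u=\tfrac14(v'^2-v^2).
$$

With $x=p_\sigma$ and $y=p_{\sigma'}$ the contribution becomes

$$
\frac{C_0}{2(2\pi)^9}\big[C_2(N+M)+C_2'(N-M)\big]+(x\leftrightarrow y).\tag{19}
$$

Here $M$ and $N$ are the integrals of $v^2/(\mathbf v\cdot\mathbf v')$ and $v'^2/(\mathbf v\cdot\mathbf v')$ over $k_1,k_3<x$ and $k_2<y$.

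Choose the $z$ axis along $\mathbf v$. Then $\mathbf k_1=(\boldsymbol\rho,z_1)$ and $\mathbf k_3=(\boldsymbol\rho,z)$ lie on one chord of the sphere of radius $x$. The measure is $2\pi(z_1-z)^2\,d^2\rho\,dz\,dz_1$. After averaging over the azimuth, $v'^2$ becomes $(k_{2z}-z)^2+k_{2\perp}^2+\rho^2$. The $\mathbf k_2$ integration needs

$$
{\rm P}\!\int_{k<y}\frac{d^3\mathbf k}{k_z-z}=-\pi\lambda_y(z),\qquad {\rm P}\!\int_{k<y}\frac{k_\perp^2\,d^3\mathbf k}{k_z-z}=-\frac\pi2\left[(y^2-z^2)\lambda_y(z)+\frac43y^3z\right].
$$

The integrations over $z_1$ and $\rho$ are elementary and give

$$
\begin{aligned}
M&=16\pi^3\int_0^xdz\,z\lambda_y(z)\left[\frac{x^5-z^5}5+\frac{z^2(x^3-z^3)}3\right],\\
N&=\frac{16\pi^3}9x^6y^3+16\pi^3\int_0^xdz\,z\lambda_y(z)\left[\frac{(x^3-z^3)(2x^2+y^2-z^2)}6-\frac{x^5-z^5}5\right].
\end{aligned}\tag{20}
$$

Let $L=\ln\frac{x+y}{|x-y|}$. Integrating by parts, the moments $m_j=\int_0^xz^j\lambda_y(z)\,dz$ are

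$$
\begin{aligned}
m_1&=\tfrac12xy(x^2+y^2)-\tfrac14(x^2-y^2)^2L,\\
m_3&=\tfrac1{18}(6x^5y+x^3y^3+3xy^5)-\tfrac1{12}(2x^6-3x^4y^2+y^6)L,\\
m_4&=\tfrac1{35}\big[10x^6y+x^4y^3+2x^2y^5+4y^7\ln(1+x/y)-(5x^7-7x^5y^2+2y^7)L\big],\\
m_6&=\tfrac1{189}(42x^8y+2x^6y^3+3x^4y^5+6x^2y^7)+\tfrac1{63}\big[4y^9\ln(1+x/y)-(7x^9-9x^7y^2+2y^9)L\big].
\end{aligned}\tag{21}
$$

The same steps applied to two $C_0$ vertices give Kanno's function, $J_K=\frac53(x^3m_1-m_4)+(x\leftrightarrow y)$.

Define $J_r$ and $J_p$ as $\frac3{8\pi^3}(N\pm M)+(x\leftrightarrow y)$, with the upper and lower sign respectively. Inserting (21) into (20) we obtain

$$
\begin{aligned}
J_r(x,y)={}&\tfrac2{945}\,xy\big[255(x^7+y^7)-42xy(x^5+y^5)+883x^2y^2(x^3+y^3)+240x^3y^3(x+y)\big]\\
&-\tfrac8{315}\big[x^7(7x^2+9y^2)\ln(1+y/x)+y^7(7y^2+9x^2)\ln(1+x/y)\big]\\
&-\tfrac1{105}(x-y)^4(x+y)(19x^4+57x^3y+58x^2y^2+57xy^3+19y^4)\,L,
\end{aligned}\tag{22}
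$$

$$
\begin{aligned}
J_p(x,y)=\tfrac2{35}\Big\{&(x-y)^4(x+y)(3x^4+9x^3y+11x^2y^2+9xy^3+3y^4)\,L\\
&-xy(x-y)^2(x+y)(10x^4+8x^3y+9x^2y^2+8xy^3+10y^4)\\
&+4(x^2-y^2)\big[x^7\ln(1+y/x)-y^7\ln(1+x/y)\big]\Big\}.
\end{aligned}\tag{23}
$$

With the couplings (3), formula (19) is the sum over pairs in (2).

Two limits provide checks. First, $J_r(1,1)=\frac{32}{945}(167-24\ln2)$ and $J_p(1,1)=0$, which reproduces the known equal density term [6, 8]. Second, for $y\to0$ the orders $y$ and $y^2$ cancel, leaving $J_r\simeq\frac{26}9x^6y^3$ and $J_p\simeq-\frac23x^6y^3$. The same values follow from (19) on setting $\mathbf k_2=0$.

Kaiser [11] noticed that unequal Fermi spheres allow $s$ and $p$ waves to interfere, and computed the effect to second order in the asymmetry for Skyrme forces. Formula (23) holds at any asymmetry.

It remains to determine $D_0$. We adapt the matching carried out for bosons by Braaten and Nieto [12] and by Tan [10]. The coupling $D_0$ acts only on three fermions in a totally antisymmetric spin state. Their spatial wave function is symmetric and obeys the same equation as that of three bosons.

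Let $\sum_i\mathbf q_i=0$ and $\mathcal G=2/(q_1^2+q_2^2+q_3^2)$. The hypervolume $D$ is defined by the small momentum expansion of the zero energy wave function (Eq. (3) of [10]):

$$
\begin{aligned}
\phi={}&(2\pi)^6\delta(\mathbf q_1)\delta(\mathbf q_2)+u_0\sum_i\left[(2\pi)^3\delta(\mathbf q_i)-\frac{8\pi a_0}{q_i^2}\right]\\
&-\mathcal G\sum_i\left[4\pi a_0(2\pi)^3\delta(\mathbf q_i)-\frac{32\pi^2a_0^2}{q_i^2}+\frac{16\pi^2wa_0^3}{q_i}+64\pi wa_0^4\ln(q_i|a_0|)+\frac D3\right]+O(q^{-1}).
\end{aligned}\tag{24}
$$

Here $u_0$ is an off-shell two-body constant.

In the effective theory $\phi=(2\pi)^6\delta(\mathbf q_1)\delta(\mathbf q_2)-\mathcal G\,[D_0+\sum_iF(q_i)]$. The $C_0$ part of $F$ obeys the Skorniakov–Ter-Martirosian equation [13]

$$
\left(1-\tfrac{\sqrt3}2a_0q\right)F(q)=4\pi a_0\left[(2\pi)^3\delta(\mathbf q)-2\int_{\mathbf q'}\frac{F(q')}{q^2+q'^2+\mathbf q\cdot\mathbf q'}\right].\tag{25}
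$$

Iterating it with the help of (16) reproduces the terms of orders $a_0$, $a_0^2$ and $a_0^3$ in the second line of (24).

At fourth order the $q'$ integral diverges. The momentum $\mathbf q'$ is the one entering the latest vertex, so the cutoff of Section 3 is $q'<\Lambda$. For $\Lambda\gg q$,

$$
\frac12\int_0^{\Lambda/q}dx\,\ln\frac{1+x+x^2}{1-x+x^2}=\ln\frac\Lambda q+1-\frac\pi{2\sqrt3}.
$$

Therefore

$$
F^{(4)}=8\sqrt3\pi^2wa_0^4-64\pi wa_0^4\left[\ln\frac\Lambda q+1-\frac\pi{2\sqrt3}\right]=64\pi wa_0^4\left[\ln\frac q\Lambda-1+\frac{7\pi}{8\sqrt3}\right].
$$

The $C_2'$ vertex does not act on a symmetric wave function. The $C_2$ vertex contributes at this order only through tree diagrams. Let $k_i$ be the relative momentum of the two particles other than $i$. These diagrams add to $F(q_i)$

$$
\frac{C_2}2k_i^2(2\pi)^3\delta(\mathbf q_i)-\frac{C_0C_2}{q_i^2}\left(k_i^2+\frac54q_i^2\right).
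$$

Since $\mathcal G^{-1}=k_i^2+\frac34q_i^2$, they reproduce the $u_0$ terms of (24) with $u_0=-C_2/2$. They also leave in $F$ the constant $-C_0C_2/2=-4\pi^2a_0^3r_0$. Comparing the constant terms with (24) gives

$$
D_0=D+12\pi^2a_0^3r_0+192\pi wa_0^4\left[\ln(\Lambda|a_0|)+1-\frac{7\pi}{8\sqrt3}\right].\tag{26}
$$

By (18), $C_0^4\Phi_\Lambda=(4\pi a_0)^4\Phi-192\pi wa_0^4e_3\ln(\Lambda/k_{\rm F})$ up to terms that vanish as $\Lambda\to\infty$. When $D_0e_3$ is added the cutoff cancels, and this completes the derivation of (2).

The cancellation compares two independent calculations, one in the medium and one in vacuum. For equal densities the logarithm in (2) gives the energy per particle

$$
\frac{k_{\rm F}^2}{2}\,(g_s-1)(g_s-2)\,\frac{16}{27\pi^3}(4\pi-3\sqrt3)\,(k_{\rm F}a_0)^4\ln(k_{\rm F}|a_0|),
$$

which is Efimov's result [9, 1].

Equation (26) also fixes the logarithm of the next order. At fifth order $D_0$ occurs in a single diagram. It is the second order diagram with one of its two $C_0$ vertices replaced by $D_0(n-n_\sigma-n_{\sigma'})$. No other logarithmically running coupling enters at this order. The $\ln\Lambda$ of (26) must therefore again be cancelled by a multiple of $\ln(\Lambda/k_{\rm F})$, and we obtain

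$$
\frac{E^{(5)}_\Omega}{V}\bigg|_{\log}=\frac{48w}{5\pi^4}\,a_0^5\ln(k_{\rm F}|a_0|)\sum_{\sigma<\sigma'}(n-n_\sigma-n_{\sigma'})\,J_K(p_\sigma,p_{\sigma'}).\tag{27}
$$

## 5. Consequences for the transition to the ordered state

Two consequences can be read directly from (2). The first concerns a pair with Fermi momenta $p\pm\delta/2$, for which (23) gives

$$
J_p=-\tfrac45(7-4\ln2)\,p^7\delta^2+\dots
$$

For $a_0a_1^3>0$ the interference term thus favours ordering, although it leaves the energy of the unpolarized gas unchanged.

The second concerns $s>1/2$. For $n_\sigma=(n/g_s)(1+d_\sigma)$ with $\sum_\sigma d_\sigma=0$,

$$
e_3=\left(\frac n{g_s}\right)^3\left[\binom{g_s}3-\frac{g_s-2}2\sum_\sigma d_\sigma^2+\frac13\sum_\sigma d_\sigma^3\right].
$$

The hypervolume therefore shifts both the inverse susceptibility and the coefficient of the cubic invariant. That invariant makes the transition discontinuous unless its coefficient happens to vanish together with the quadratic one [14].

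For $s=1/2$ there is no cubic invariant. The character of the transition then depends on the nonanalytic terms of order $\delta^4$ [15]. The argument that follows is a leading logarithm analysis and is less strict than the derivation of (2).

We rely on the standard Fermi surface power counting [16], which we do not prove. According to it, only $A$ blocks at small total momentum produce further logarithms. The only graph in (15) with such blocks in series is the ladder (9), so the ladder carries the highest power of the logarithm. The analogous Cooper channel effect in two dimensions is discussed in [17].

Put $\gamma=2pa_0/\pi$. For $Q,\delta\ll p$ and $|\omega|\ll p^2$,

$$
C_0A(Q,i\omega)\simeq\gamma\,(\ln p-\varphi+{\rm const}),\qquad \varphi=\frac12\int_{-1}^1dc\,\ln\left|\frac\omega p+i(Qc-\delta)\right|.
$$

Write $|\omega|/p=\rho\cos\chi$ and $Q=\rho\sin\chi$. For $\rho\gg\delta$,

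$$
\varphi=\ln\rho-1+\chi\cot\chi+\frac{\delta^2}{2\rho^2}-\frac{\delta^4(4\cos^2\chi-1)}{12\rho^4}+\dots
$$

The last term averages to zero with the angular measure $\sin^2\chi\,d\chi$.

The ladders of all orders sum to $\int_{\mathbf Q}\int\frac{d\omega}{2\pi}\ln(1+C_0A)$. Define $\gamma_l=\gamma/(1+\gamma l)$ with $l=\ln(p/\rho)$, and note that $L\simeq\ln(p/\delta)$. Two regions contribute at order $\delta^4$:

- The region $\delta\ll\rho\ll p$ gives a multiple of $\delta^4\int_0^L\gamma_l^2\,dl=\delta^4(\gamma-\gamma_L)$.
- The region $\rho\lesssim\delta$ gives a multiple of $\delta^4\gamma_L$.

The leading logarithms are therefore proportional to $\delta^4\gamma_L$. The constant is fixed by the second order term of (1), which contains $-p\,\delta^4\gamma^2L/48\pi^2$. With $\delta\simeq\frac23k_{\rm F}P$, where $P$ is the polarization, we find

$$
\frac{E_\Omega}V\bigg|_{\rm leading\ logs}=-\frac{k_{\rm F}^5P^4}{243\pi^2}\,\frac{\gamma^2L}{1+\gamma L}=-\frac{k_{\rm F}^5P^4}{243\pi^2}\left(\gamma^2L-\gamma^3L^2+\gamma^4L^3-\dots\right).\tag{28}
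$$

The signs alternate. At third order the dominant singular term $P^4\ln^2|P|$ is positive, which is consistent with the weakening of the transition seen in [3, 4]. At fourth order the dominant term $P^4|\ln|P||^3$ is negative. If the coefficient of $P^2$ approaches zero, this term produces a polarized state of lower energy before the zero is reached.

On this analysis, a transition predicted by the series truncated at fourth order is again discontinuous. The third order result should then not be read as the start of a monotonic approach to a continuous transition. The resummed expression (28) does not grow with $L$, which helps to explain why ladder summations can give a continuous transition [5].

## 6. Conclusions

We have derived the complete fourth order correction (2) to the ground state energy of a dilute gas of spin $s$ fermions with arbitrary densities. It extends the results of [3, 4] by one order and removes the restriction of [8] to equal densities. The scheme-dependent three-body coupling has been replaced by the scattering hypervolume. The terms involving $r_0$, $a_1$ and $D$, and the logarithms of the fourth and fifth orders, are given in closed form.

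The remaining function $\Phi$ is a sum of explicit convergent integrals. We have not evaluated them numerically, and so we quote no new critical value of $k_{\rm F}a_0$. The results hold within the perturbative effective theory. The transition is expected at $k_{\rm F}a_0\sim1$, where the expansion is not controlled, so Section 5 describes the behaviour of the series and does not settle the order of the physical transition.
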